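\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\add}{\operatorname{add}(\mathcal{N})}

\title[Optimal embeddings and weak* differentials]{Optimal embeddings and weak* differentials for metric space valued Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutz and Evseev proved that Sobolev maps defined by Bochner derivatives and the Kuratowski embedding are constant. For every complete Riemannian target we determine the largest space that any isometric embedding can produce. It is the full Sobolev space exactly when there are no cut points. For spheres, flat tori and Heisenberg groups every embedding produces only constants. We also sharpen the characterization by weak* derivatives, and show that its pointwise form holds in all dimensions as soon as it holds for Lipschitz curves.
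\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective}
To give linear derivatives to a Sobolev map with values in a metric space $X$, one embeds $X$ isometrically into a Banach space. Haj{\l}asz and Tyson \cite{HT08} then asked for Bochner integrable derivatives. Creutz and Evseev \cite{CE21} proved two theorems about this approach. With the Kuratowski embedding it yields only constant maps. With weak* derivatives in the dual of a separable space it yields the Sobolev space of Reshetnyak \cite{Res97}.

The first theorem concerns one embedding, and leaves open whether a better one would do. Our main objective is to answer this completely for Riemannian targets. The separability assumption in the second theorem was removed in \cite{CE23,Evs25}, at the price that the derivatives are no longer pointwise limits of difference quotients. Our other objective is to find out when this price has to be paid.

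\subsection{Definitions and main results}
Let $\Omega\subset\R^n$ be open, $p\in[1,\infty]$, and let $E$ and $V$ be real Banach spaces. For a map $f$ and a functional $v$ we write $f_v=\langle v,f\rangle$. Isometric always means distance preserving.

\begin{defn}
Let $f$ belong to the Bochner space $L^p(\Omega;E)$.
\begin{enumerate}[(i)]
\item $f\in W^{1,p}(\Omega;E)$ if there are $h_1,\dots,h_n\in L^p(\Omega;E)$ such that $\langle v,h_j\rangle$ is the $j$-th weak derivative of $f_v$ for all $v\in E^*$.
\item $f\in R^{1,p}(\Omega;E)$ if there is $g\in L^p(\Omega)$ such that, for each $v\in E^*$, one has $f_v\in W^{1,p}(\Omega)$ and $|\nabla f_v|\le\|v\|g$ a.e. We call $g$ an \emph{upper gradient}.
\item For $E=V^*$, $f\in W^{1,p}_*(\Omega;V^*)$ if there are $h_j\colon\Omega\to V^*$ with $\|h_j\|\in L^p(\Omega)$ such that $\langle v,h_j\rangle$ is the $j$-th weak derivative of $f_v$ for all $v\in V$. We call the $h_j$ \emph{weak* derivatives}.
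\end{enumerate}
\end{defn}

Whenever the target is a complete metric space $X$, we assume that $\Omega$ is a bounded domain. For an isometric embedding $\iota\colon X\to E$ put
\[
W^{1,p}_\iota(\Omega;X)=\{f\colon\Omega\to X\ :\ \iota\circ f\in W^{1,p}(\Omega;E)\}.
\]
The space $R^{1,p}(\Omega;X)$ is defined in the same way and does not depend on $\iota$, see \cite[Section 4.1]{CE21}.

Let $M$ be a complete connected smooth Riemannian manifold of positive dimension, with base point $o$. Put $d_z=d(z,\cdot)$ and $\beta_z=d_z-d_z(o)$. Let $\overline M$ be the closure of $\{\beta_z:z\in M\}$ under locally uniform convergence. For $w\in M$ define
\[
\D_w=\bigl\{\xi\in T_wM:\ t\mapsto\beta(\exp_wt\xi)\text{ is differentiable at $0$ for all }\beta\in\overline M\setminus\{\beta_w\}\bigr\}.
\]
This is a linear subspace by Lemma~\ref{lem:semi}. A map $f\in R^{1,p}(\Omega;M)$ has partial derivatives $\partial_jf(x)\in T_{f(x)}M$ almost everywhere, by Lemma~\ref{lem:acl}. Our first main result is the following.

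\begin{thm}\label{thm:opt}
For every isometric embedding $\iota$ of $M$ into a Banach space,
\[
W^{1,p}_\iota(\Omega;M)\subset\bigl\{f\in R^{1,p}(\Omega;M):\ \partial_jf(x)\in\D_{f(x)}\text{ for all $j$ and a.e.\ }x\bigr\}.
\]
There is an isometric embedding $\iota_0\colon M\to\ell^\infty$, independent of $\Omega$ and $p$, for which equality holds.
\end{thm}

For example, on the cylinder $\mathbb S^1\times\R$ the space $\D_w$ is the direction of the axis, so the best embedding yields the Sobolev maps with constant first component. The next two theorems concern the extreme cases.

\begin{thm}\label{thm:class}
The following are equivalent.
\begin{enumerate}[(a)]
\item $W^{1,p}_\iota(\Omega;M)=R^{1,p}(\Omega;M)$ for some isometric embedding $\iota$.
\item $M$ embeds isometrically into a space with the Radon--Nikod\'ym property.
\item $M$ embeds isometrically into a separable dual space.
\item $M$ has no cut points, that is, every geodesic is minimizing.
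\end{enumerate}
In particular (a) fails for every closed manifold.
\end{thm}

\begin{thm}\label{thm:triv}
Let $X$ be a round sphere, a closed Riemannian manifold without conjugate points, or a Heisenberg group with its Carnot--Carath\'eodory distance. Then for every isometric embedding $\iota$, all maps in $W^{1,p}_\iota(\Omega;X)$ are almost everywhere constant.
\end{thm}

For Banach space targets, $W^{1,p}=R^{1,p}$ is equivalent to the Radon--Nikod\'ym property \cite{CJPR21}. It was also known that Heisenberg groups and the circle do not embed isometrically into spaces with this property, see \cite{CK06} and the references in \cite[Section 1.2]{CE21}. These facts do not decide what $W^{1,p}_\iota$ is when the ambient space lacks the property. For general metric spaces we prove only a necessary condition, Lemma~\ref{lem:convex}. It also gives a short proof of \cite[Theorem 1.2]{CE21}.

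We turn to weak* derivatives. The equality $W^{1,p}_*(\Omega;V^*)=R^{1,p}(\Omega;V^*)$ is proved for separable $V$ in \cite{CE21,CJP22}. It is proved for all $V$ in \cite{CE23} without the measurability of $\|h_j\|$, which Evseev supplied in \cite{Evs25}. Evseev also expresses the metric differential of a Lipschitz map through a linear map and an auxiliary seminorm \cite[Theorem 1.1]{Evs25}. So the equality below is known. What we add is that one linear map has the correct norm in all directions at once, which removes the loss of $\sqrt n$ in \cite[Proposition 3.4]{CE21}.

\begin{thm}\label{thm:weak}
For every $V$ one has $W^{1,p}_*(\Omega;V^*)=R^{1,p}(\Omega;V^*)$. To each $f$ in this space one can assign linear maps $Df(x)\colon\R^n\to V^*$, depending linearly on $f$ up to null sets, such that:
\begin{enumerate}[(i)]
\item the maps $Df\,e_j$ are weak* derivatives of $f$;
\item for each $\xi\in\R^n$ one has $\|f(\cdot+h\xi)-f\|/|h|\to\|Df\,\xi\|$ in $L^1_{\rm loc}$ as $h\to0$;
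\item the operator norm $\|Df\|$ is the a.e.\ least upper gradient of $f$.
\end{enumerate}
\end{thm}

Call $F$ \emph{weak* differentiable} at $x$ if $F_v$ is differentiable at $x$ for all $v\in V$. Let $\add$ be the least number of Lebesgue null sets whose union is not null. Our second main result says when $Df$ is a pointwise derivative.

\begin{thm}\label{thm:point}
The following are equivalent.
\begin{enumerate}[(a)]
\item Every Lipschitz curve in $V^*$ is weak* differentiable a.e.
\item For all $n$, every Lipschitz map $\R^n\to V^*$ is weak* differentiable a.e.
\item For all $n,\Omega,p,j$, every $f\in R^{1,p}(\Omega;V^*)$ has a representative whose difference quotients in direction $e_j$ converge weak* to $Df(x)e_j$ at a.e.\ $x$.
\end{enumerate}
They hold if $V$ has a dense subset of cardinality less than $\add$. For $V=\ell^1(\Gamma)$ they hold if and only if $|\Gamma|<\add$.
\end{thm}

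The case of curves was studied in \cite[Section 3.5]{CE23}, where (a) is related to a weak* Lebesgue density property and shown to fail for $V=\ell^1((0,1))$. Fubini's theorem does not give (c) from (a), because the exceptional set is not known to be measurable. We do not describe the spaces satisfying (a) in purely linear terms. Note that $\add=\aleph_1$ under the continuum hypothesis, while $\add>\aleph_1$ under Martin's axiom with $2^{\aleph_0}>\aleph_1$ \cite{BJ95}. Hence the validity of (a)--(c) for $\ell^1(\omega_1)$ is independent of ZFC.

\subsection{Organization}
Section~\ref{sec:2} collects facts on Banach space valued functions. Theorems~\ref{thm:weak} and~\ref{thm:point} are proved in Section~\ref{sec:3}. Section~\ref{sec:4}, which is independent of Section~\ref{sec:3}, treats metric targets. Its main part is the construction of $\iota_0$ in Section~\ref{sec:emb}.

\subsection{Remarks}
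Several tools are borrowed. Ultrafilter limits as weak* derivatives come from \cite{CE23}, and the computation of their norm by a countable norming family from \cite{AK00,Evs25}. The shifted dyadic grids are the usual one-third trick. We mollify as Greene and Wu do \cite{GW79}. Smoothing a solution of $|du|\le1$ where the inequality is strict is familiar from weak KAM theory \cite{FS04}. Embeddings into $L^\infty$ by distance and Busemann functions that are smooth in the absence of cut points appear in the work of Burago and Ivanov \cite{BI10}. The separable dual in Theorem~\ref{thm:class} is modelled on duals of little Lipschitz spaces \cite{Kal04}.

\section{Calculus of Banach space valued functions}\label{sec:2}

\subsection{Norming sequences}
Almost all values of a map $f\in L^p(\Omega;V^*)$ lie in a separable closed subspace $E_0$. Choosing almost norming vectors for a dense sequence in $E_0$, we find $v_1,v_2,\dots$ in the unit ball of $V$ with
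\[
\|y\|=\sup_i|\langle v_i,y\rangle|\qquad\text{for all }y\in E_0.
\]
We say that $(v_i)$ is \emph{norming for $f$}.

\subsection{Absolute continuity on lines}

\begin{lem}[{\cite[Lemma 3.3]{CE21}}]\label{lem:acl}
Let $f\in R^{1,p}(\Omega;E)$ have upper gradient $g$. For each $j$ there is a representative $\tilde f^j$ which is absolutely continuous on almost every compact segment in $\Omega$ parallel to $e_j$, and
\[
\lim_{h\to0}\|\tilde f^j(x+he_j)-\tilde f^j(x)\|/|h|\le g(x)\qquad\text{for a.e.\ }x.
\]
\end{lem}

The reference assumes that $E$ is a dual space and $p<\infty$. This suffices, since $E\subset E^{**}$ and the statement is local. If $f$ takes values in a closed set, then so does $\tilde f^j$ on almost every such segment.

\begin{lem}\label{lem:boch}
A map $f$ lies in $W^{1,p}(\Omega;E)$ if and only if $f\in R^{1,p}(\Omega;E)$ and each $\tilde f^j$ has a $j$-th partial derivative in norm a.e. This derivative is then $h_j$.
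\end{lem}

\begin{proof}
Let $f\in W^{1,p}$. Then $(\sum\|h_j\|^2)^{1/2}$ is an upper gradient. Testing with a countable norming family shows that on almost every segment $\tilde f^j$ is a primitive of the Bochner integrable map $h_j$. Now apply Lebesgue's differentiation theorem on these segments. Fubini's theorem applies since differentiability can be tested with rational increments.

Conversely, an a.e.\ limit of difference quotients is measurable and essentially separably valued, and here its norm is at most $g$. Composed with $v\in E^*$ it is the partial derivative of a function that is absolutely continuous on lines, hence the weak derivative of $f_v$.
\end{proof}

\section{Banach space valued Sobolev maps}\label{sec:3}

\subsection{The weak* differential}
Fix standard mollifiers $\rho_k$ at scale $1/k$ and a nonprincipal ultrafilter $\omega$ on $\mathbb N$. For locally Bochner integrable $f\colon\Omega\to V^*$ define
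\begin{equation}\label{eq:Df}
Df(x)\xi=w^*\text{-}\lim_{k\to\omega}\partial_\xi(f*\rho_k)(x)
\end{equation}
if the differentials of $f*\rho_k$ at $x$ stay bounded as $k\to\infty$. Otherwise put $Df(x)=0$. Where the differentials are bounded, \eqref{eq:Df} is linear in $\xi$ and in $f$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
If $f$ lies in either space, there is $g\in L^p(\Omega)$ such that $f_v\in W^{1,p}(\Omega)$ and $|\nabla f_v|\le\|v\|g$ a.e.\ for each $v\in V$. We use only this. Let $(v_i)$ be norming for $f$ and put
\[
m_x(\xi)=\sup_i|\nabla f_{v_i}(x)\cdot\xi|,\qquad G(x)=\sup_i|\nabla f_{v_i}(x)|.
\]
These functions are measurable in $x$, and $G\le g$ a.e. For a.e.\ $x$, $m_x$ is a seminorm whose maximum on the unit sphere is $G(x)$. Since $\partial_\xi(f*\rho_k)$ takes values in $E_0$,
\begin{equation}\label{eq:moll}
\|\partial_\xi(f*\rho_k)\|=\sup_i|\partial_\xi f_{v_i}*\rho_k|\le m(\xi)*\rho_k\le|\xi|\,G*\rho_k .
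\end{equation}
So \eqref{eq:Df} applies at every Lebesgue point of $G$. For each $v\in V$ we get $\langle v,Df\,\xi\rangle=\partial_\xi f_v$ a.e. Taking $v=v_i$ gives $\|Df(x)\xi\|\ge m_x(\xi)$. The reverse inequality follows from \eqref{eq:moll} at Lebesgue points of $m(\xi)$. Using rational $\xi$ and continuity, we find that for a.e.\ $x$
\begin{equation}\label{eq:norm}
\|Df(x)\xi\|=m_x(\xi)\qquad\text{for all }\xi\in\R^n.
\end{equation}
This proves (i), $f\in W^{1,p}_*$, and $\|Df\|=G$ a.e.

Let $\Lambda\in V^{**}$. By \eqref{eq:moll}, $|\nabla(f_\Lambda*\rho_k)|\le\|\Lambda\|\,G*\rho_k$. Hence $|\int f_\Lambda\operatorname{div}\varphi|\le\|\Lambda\|\int G|\varphi|$ for all test vector fields $\varphi$. Thus $f_\Lambda\in W^{1,p}(\Omega)$ and $|\nabla f_\Lambda|\le\|\Lambda\|G$ a.e. So $f\in R^{1,p}$ with upper gradient $G$. As $g$ can be any upper gradient, (iii) follows.

For (ii), work in a compact subset of $\Omega$. For small $h$ and a.e.\ $x$,
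\[
\max_{i\le N}\frac{|f_{v_i}(x+h\xi)-f_{v_i}(x)|}{|h|}\le\frac{\|f(x+h\xi)-f(x)\|}{|h|}\le\int_0^1m_{x+th\xi}(\xi)\,\mathrm dt .
\]
The right side tends to $m(\xi)$ in $L^1$. The left side tends to $\max_{i\le N}|\partial_\xi f_{v_i}|$, which increases to $m(\xi)$ as $N\to\infty$.
\end{proof}

\subsection{Pointwise weak* derivatives}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
(a)$\Rightarrow$(b). Let $F\colon\R^n\to V^*$ be Lipschitz and let $Q$ be a half-open unit cube. Denote by $Q_k(x)$ its dyadic subcube of side $2^{-k}$ containing $x$. Splitting binary digits gives an isomorphism of measure spaces $\pi\colon[0,1]\to Q$, up to null sets. Under $\pi$, dyadic intervals of length $2^{-nk}$ correspond to dyadic cubes of side $2^{-k}$. The formula
\[
\langle v,\gamma_j(t)\rangle=\int_0^t\partial_jF_v(\pi(s))\,\mathrm ds
\]
defines Lipschitz curves $\gamma_1,\dots,\gamma_n$ in $V^*$. For a.e.\ $x=\pi(t)$ they are all weak* differentiable at $t$. Fix such $x$, and only now fix $v\in V$. Let $P\in\R^n$ have coordinates $\langle v,\gamma_j'(t)\rangle$.

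For each fixed $m$, the means of $\nabla F_v$ over the dyadic subcubes of $Q_k(x)$ of side $2^{-k-m}$ tend to $P$ as $k\to\infty$. Indeed, they are difference quotients of the $\langle v,\gamma_j\rangle$ over intervals whose distance from $t$ is at most $2^{nm}$ times their length. So, after rescaling $Q_k(x)$ to the unit cube, $\nabla F_v$ converges weak* in $L^\infty$ to the constant $P$. The Arzel\`a--Ascoli theorem gives
\begin{equation}\label{eq:cube}
\sup_{y\in Q_k(x)}|F_v(y)-F_v(x)-P\cdot(y-x)|=o(2^{-k}).
\end{equation}

Apply this to all cubes of the $2^n$ grids $\mathbb Z^n+\tau$ with $\tau\in\{0,\frac13\}^n$. The exceptional set is null and independent of $v$. The sets $2^{-k}\mathbb Z$ and $\frac13+2^{-k}\mathbb Z$ have distance $2^{-k}/3$. Hence any two of the cubes $Q_k(x)$ share a box with sides at least $2^{-k}/3$, so by \eqref{eq:cube} the vector $P$ does not depend on $\tau$. Moreover, for each $k$ one of these cubes contains $B(x,2^{-k}/6)$. Thus $F_v$ is differentiable at $x$.

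(b)$\Rightarrow$(c). After multiplying by a cutoff function we may assume that $f\in R^{1,1}(\R^n;V^*)$, with upper gradient $g$. Let $\mathcal M$ be the maximal operator. The standard pointwise estimate for the functions $f_{v_i}$ gives
\[
\|f(x)-f(y)\|\le C|x-y|\bigl(\mathcal Mg(x)+\mathcal Mg(y)\bigr)
\]
for $x,y$ outside a null set. So almost all of $\R^n$ is covered by countably many measurable sets $A$ on which $f$ is Lipschitz. A Lipschitz map from a subset of $\R^n$ to a Banach space has a Lipschitz extension to $\R^n$ \cite{JLS86}. Let $F$ be such an extension of $f|_A$.

By \eqref{eq:norm}, applied locally to $f-F$, we have $Df=DF$ a.e.\ on $A$. The function $\|\tilde f^j-F\|$ is absolutely continuous on almost every segment parallel to $e_j$ and vanishes a.e.\ on $A$. Hence $\|\tilde f^j(x+he_j)-F(x+he_j)\|=o(h)$ for a.e.\ $x\in A$. Finally, if $F$ is weak* differentiable at $x$, then $\nabla(F_v*\rho_k)(x)\to\nabla F_v(x)$ for every $v$, so $DF(x)$ is its weak* differential. These three facts give (c).

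(c)$\Rightarrow$(a). Take $n=1$. A Lipschitz curve is weak* differentiable at each point where it agrees with a representative that is, by continuity.

If $V$ has a dense set of fewer than $\add$ vectors, the union of the corresponding exceptional sets of a Lipschitz curve $\gamma$ is null. Outside it every $\gamma_v$ is differentiable, because $\operatorname{Lip}(\gamma_v-\gamma_{v'})\le\operatorname{Lip}(\gamma)\|v-v'\|$. If $|\Gamma|\ge\add$, choose null sets $N_i\subset[0,1]$, $i\in\Gamma$, whose union is not null. For each $i$ there is a $1$-Lipschitz function $g_i$ with $g_i(0)=0$ that is differentiable at no point of $N_i$ \cite{Zah46}. The curve $(g_i)_{i\in\Gamma}$ in $\ell^\infty(\Gamma)$ violates (a).
\end{proof}

\section{Metric space valued Sobolev maps}\label{sec:4}

\subsection{An obstruction from convexity}

\begin{lem}\label{lem:convex}
Let $\iota\colon X\to E$ be isometric and let $\gamma$ be a curve in $X$ such that $\iota\circ\gamma$ is differentiable at $t$. Consider the functions $\Phi\circ\iota$ with $\Phi\colon E\to\R$ convex and $1$-Lipschitz. If $\beta$ is a pointwise limit of such functions, then
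\[
\beta(\gamma(t+h))+\beta(\gamma(t-h))-2\beta(\gamma(t))\ge-o(h)\qquad\text{as }h\downarrow0.
\]
This applies in particular to all pointwise limits of functions $d_z+\mathrm{const}$.
\end{lem}

\begin{proof}
Put $y=\iota\gamma(t)$ and $y_\pm=\iota\gamma(t\pm h)$. Then
\[
\Phi(y_+)+\Phi(y_-)-2\Phi(y)\ge2\Phi\bigl(\tfrac{y_++y_-}2\bigr)-2\Phi(y)\ge-\|y_++y_--2y\|.
\]
The last term is $o(h)$ and does not depend on $\Phi$. For the final claim use $\Phi=\|\cdot-\iota(z)\|+\mathrm{const}$.
\end{proof}

\begin{ex}
For a Kuratowski embedding $\kappa$, the coordinates are the functions $d_z+\mathrm{const}$ with $z$ in a dense set. So the lemma applies to $\beta=-d_{\gamma(t)}$ and gives $(\kappa\circ\gamma)'(t)=0$. By Lemma~\ref{lem:boch}, every map in $W^{1,p}_\kappa(\Omega;X)$ has vanishing weak derivatives. This is \cite[Theorem 1.2]{CE21}.
\end{ex}

\subsection{Distance functions on Riemannian manifolds}
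By the Arzel\`a--Ascoli theorem, $\overline M$ is compact and metrizable. One has $\beta_{z_k}\to\beta_w$ if and only if $z_k\to w$. Indeed, $\beta_w$ is minimal at $w$, whereas $\beta_{z_k}$ decreases with unit speed along a minimizing geodesic from $w$ to $z_k$.

Near a given point $w$ we work in normal coordinates centered at $w$. The dot and $\nabla$ refer to these coordinates, and $\partial^+\beta(w)$ is the superdifferential.

\begin{lem}\label{lem:semi}
Let $\beta_{z_k}\to\beta\ne\beta_w$. Then $\beta$ is semiconcave near $w$, and the following hold.
\begin{enumerate}[(i)]
\item The function $t\mapsto\beta(t\xi)$ is differentiable at $0$ if and only if $P\cdot\xi$ is the same for all $P\in\partial^+\beta(w)$. This is also equivalent to $\beta(h\xi)+\beta(-h\xi)-2\beta(0)\ge-o(h)$.
\item If $w_k\to w$ and $d_{z_k}$ is differentiable at $w_k$, then every cluster point of $\nabla d_{z_k}(w_k)$ is a unit vector in $\partial^+\beta(w)$.
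\item If $c$ is a unit speed geodesic from $w$ and $\beta(c(t))=\beta(w)-t$ for small $t>0$, then $-c'(0)\in\partial^+\beta(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\varepsilon$ and large $k$ we have $d(z_k,w)>\varepsilon$. On $B(w,\varepsilon/2)$ the function $d_{z_k}$ is then the minimum of the functions $d(z_k,q)+d_q$ with $q\in\partial B(w,\varepsilon)$, whose second derivatives are uniformly bounded. So for some $C$ all $d_{z_k}-C|\cdot|^2$, and hence $\beta-C|\cdot|^2$, are concave there. Now (i) and (ii) are standard facts on concave functions. For (iii), note that $\beta\le\beta(w)-t+d_{c(t)}$ with equality at $w$.
\end{proof}

\subsection{The optimal embedding}\label{sec:emb}
For $a\ne b$ we construct a $1$-Lipschitz function $u_{ab}$ with $u_{ab}(b)-u_{ab}(a)=d(a,b)$. The choice $d_a$ is ruled out by its corner at $a$. Instead we take a signed distance from the bisector of $a$ and $b$, in a slightly shortened metric, and use the resulting slack to mollify it.

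Put $L=d(a,b)$ and $\psi=\frac1{10}\exp(-d_o)$, and define
\[
\eta=d_a+d_b-L,\qquad\vartheta=\frac{\eta}{1+\eta},\qquad\lambda=1-\psi\vartheta,\qquad\sigma=\frac{d_a-d_b}2,\qquad S=\{\sigma=0\}.
\]
Then $\eta\ge0$, $\frac9{10}\le\lambda\le1$, and $\lambda$ and $\sigma$ are $1$-Lipschitz. Let
\[
\phi(q)=\operatorname{sgn}\sigma(q)\cdot\min\Bigl\{\int_c\lambda\,\mathrm ds:\ c\text{ is a rectifiable path from $q$ to }S\Bigr\}.
\]
The minimum exists because $M$ is proper. A path on which $\sigma$ changes sign meets $S$. Hence $\phi$ is $1$-Lipschitz and $|\mathrm d\phi|\le\lambda$ a.e.

\begin{lem}\label{lem:short}
If a path $c$ from $a$ or $b$ to $S$ has length $L/2+\varepsilon$, then $\varepsilon\ge0$ and $\int_c\lambda\,\mathrm ds\ge L/2+\varepsilon/2$. In particular $\phi(b)=L/2=-\phi(a)$.
\end{lem}

\begin{proof}
The endpoint $m\in S$ satisfies $L/2\le d_a(m)=d_b(m)\le L/2+\varepsilon$. So every point of $c$ lies on a path from $a$ to $b$ of length at most $L+2\varepsilon$, and $\eta\le2\varepsilon$ on $c$. Also, no subpath of $c$ can be shortened by more than $\varepsilon$. Thus the part of $c$ in $B(o,R)$ has length at most $2R+\varepsilon$, and
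\[
\int_c\psi\vartheta\,\mathrm ds\le\frac{\min\{2\varepsilon,1\}}{10}\int_0^\infty(2R+\varepsilon)\exp(-R)\,\mathrm dR=\frac{\min\{2\varepsilon,1\}(2+\varepsilon)}{10}\le\frac\varepsilon2 .
\]
For the last claim, note that the midpoint of a minimizing geodesic from $a$ to $b$ lies in $S$.
\end{proof}

\begin{lem}\label{lem:var}
Let $\sigma(q)>0$ and let $c\colon[0,\ell]\to M$ be a unit speed path from $q$ to $S$ with $\int_c\lambda\,\mathrm ds=\phi(q)$.
\begin{enumerate}[(i)]
\item For $0\le t\le\ell$ one has $d_a(q)-d_a(c(t))\ge t-3\eta(q)$.
\item Fix $w$ and $\xi\in T_wM$. If $q$ is close to $w$, $\phi$ is differentiable at $q$, and $\tau\in(0,\ell]$ is small, then
\[
\Bigl|\partial_\xi\phi(q)-\frac{q-c(\tau)}\tau\cdot\xi\Bigr|\le C\bigl(\tau+d(q,w)+\eta(q)\bigr).
\]
The constant and the smallness conditions do not depend on $a$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A minimizing geodesic from $q$ to $a$ meets $S$ at distance at least $L/2$ from $a$. So $\phi(q)\le d_a(q)-L/2$. Follow a minimizing geodesic from $b$ to $q$ and then $c$. This path has length $d_b(q)+\ell=:L/2+\varepsilon$, and the integral of $\lambda$ over it is at most $d_b(q)+\phi(q)\le L/2+\eta(q)$. Lemma~\ref{lem:short} gives $\varepsilon\le2\eta(q)$. Now
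\[
d_a(c(\ell))=d_b(c(\ell))\le L/2+\varepsilon,\qquad d_a(q)=L/2+\eta(q)-\varepsilon+\ell .
\]
This proves the claim for $t=\ell$. The general case follows since $d_a\circ c$ is $1$-Lipschitz.

(ii) Replace $c(t)$ by $c(t)+h(1-t/\tau)\xi$ on $[0,\tau]$. The new path joins $q+h\xi$ to $S$. Since $\lambda$ and the metric coefficients are Lipschitz, as $h\to0$ we get
\[
\phi(q+h\xi)-\phi(q)\le-\frac h\tau\int_0^\tau\lambda(c)\,\langle c',\xi\rangle_{c(t)}\,\mathrm dt+C|h|\tau+C\frac{h^2}\tau .
\]
Divide by $h$ and let $h\to0$ from both sides. It remains to note that on $c([0,\tau])$ the form $\lambda\langle\cdot,\cdot\rangle$ differs from the dot product by $O(\tau+d(q,w)+\eta(q))$.
\end{proof}

We now mollify. With a fixed smooth radial probability density $\rho$ supported in the unit ball, put
\[
U(q,r)=\int_{T_qM}\phi(\exp_qr\zeta)\,\rho(\zeta)\,\mathrm d\zeta .
\]
This function is locally Lipschitz, $1$-Lipschitz in $r$, and $U(q,0)=\phi(q)$. For $0<r<\operatorname{inj}(q)$ it is the integral of $\phi$ against a smooth kernel that does not depend on $\phi$. In a chart with an orthonormal frame, the differential of $q\mapsto\exp_qr\zeta$ is $\mathrm{id}+O(r)$. Hence for small $r>0$
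\begin{equation}\label{eq:avg}
\nabla_qU(q,r)=\int\nabla\phi(\exp_qr\zeta)\,\rho(\zeta)\,\mathrm d\zeta+O(r),
\end{equation}
locally uniformly in $q$ and uniformly in $a,b$. So there is a continuous function $K\ge1$, depending only on $M$, such that $0<K(q)r\le1$ implies
\[
r<\operatorname{inj}(q)\qquad\text{and}\qquad|\mathrm d_qU(q,r)|\le\lambda(q)+K(q)r .
\]
By a partition of unity, choose a smooth function $\chi>0$ with $(K+4)\chi+|\mathrm d\chi|\le\psi$. It does not depend on $a,b$. Define
\[
r=\chi\vartheta^2,\qquad u(q)=u_{ab}(q)=U(q,r(q)).
\]
Then $u$ is locally Lipschitz, $u=\phi$ on $\{\eta=0\}$, and almost everywhere
\begin{equation}\label{eq:du}
\mathrm du=\begin{cases}\mathrm d_qU+\partial_rU\,\mathrm dr&\text{on }\{\eta>0\},\\ \mathrm d\phi&\text{on }\{\eta=0\},\end{cases}
\qquad|\mathrm dr|\le(|\mathrm d\chi|+4\chi)\vartheta .
\end{equation}
It follows that
\[
|\mathrm du|\le1-\psi\vartheta+K\chi\vartheta^2+(|\mathrm d\chi|+4\chi)\vartheta\le1\qquad\text{a.e.}
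\]
So $u$ is $1$-Lipschitz. Since $\eta(a)=\eta(b)=0$, Lemma~\ref{lem:short} gives $u(b)-u(a)=L$.

Put $\varrho=\min\{1,\operatorname{inj}/2\}$, a positive continuous function. Call $(a,b)$ \emph{admissible} if $d(a,b)\ge\varrho(a)$. The next lemma is the key step.

\begin{lem}\label{lem:key}
Let $w\in M$ and $\xi\in\D_w$, viewed as a constant vector field in normal coordinates. As $\delta\to0$, the essential oscillation of $\partial_\xi u_{ab}$ on $B(w,\delta)$ tends to $0$, uniformly over all admissible pairs.
\end{lem}

\begin{proof}
Take any sequence of admissible pairs $(a_k,b_k)$ and index the objects above by $k$. There is a null set $N$ outside which all $d_{a_k},d_{b_k},\phi_k,u_k$ are differentiable, \eqref{eq:du} holds, and $\nabla\sigma_k$ vanishes on $S_k$. A \emph{test sequence} is a sequence $w_k\to w$ outside $N$. It suffices to find a subsequence of the pairs and a number $A$ such that $\partial_\xi u_k(w_k)\to A$ for every test sequence. We may assume that
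\[
\beta_{a_k}\to\alpha,\qquad\beta_{b_k}\to\beta,\qquad\vartheta_k(w)\to\vartheta_0\in[0,1],\qquad\sigma_k(w)\to\sigma_0\in[-\infty,\infty].
\]

\emph{Case 1: $\vartheta_0>0$.} Since $\eta_k\le2\min\{d_{a_k},d_{b_k}\}$, both $\alpha$ and $\beta$ differ from $\beta_w$. By Lemma~\ref{lem:semi}(i),(ii) and $\xi\in\D_w$,
\[
\partial_\xi\eta_k(w_k)\to\partial_\xi\alpha(w)+\partial_\xi\beta(w).
\]
As $\partial_\xi\vartheta_k=(1-\vartheta_k)^2\partial_\xi\eta_k$, the numbers $\partial_\xi r_k(w_k)$ have a limit that does not depend on the test sequence. Also $r_k(w_k)\to r_0=\chi(w)\vartheta_0^2>0$. Along a subsequence $\phi_k-\phi_k(w)$ converges locally uniformly, so $U_k-\phi_k(w)$ converges in $C^1$ near $(w,r_0)$. The claim follows from \eqref{eq:du}.

In the remaining cases $\vartheta_0=0$. Then $\eta_k$, $r_k$ and $\mathrm dr_k$ tend to $0$ along every test sequence. By \eqref{eq:avg} and \eqref{eq:du}, up to $o(1)$ the number $\partial_\xi u_k(w_k)$ is either $\partial_\xi\phi_k(w_k)$ or an average of $\partial_\xi\phi_k$ over a ball shrinking to $w$. So it suffices to find $A$ with $\partial_\xi\phi_k(w_k)\to A$ for all test sequences. Exchanging $a_k$ and $b_k$ changes the signs of $\sigma_k$ and $\phi_k$. When $\sigma_k(w_k)>0$, let $c_k\colon[0,\ell_k]\to M$ be a path as in Lemma~\ref{lem:var} starting at $w_k$.

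\emph{Case 2: $\vartheta_0=0$ and $\sigma_0\ne0$.} By symmetry let $\sigma_0>0$. Since $d_{a_k}\ge2\sigma_k$, we have $\alpha\ne\beta_w$. Put $A=\partial_\xi\alpha(w)$. The lengths $\ell_k\ge\sigma_k(w_k)$ are eventually larger than some $\tau_0>0$. By Lemma~\ref{lem:var}(i), every uniform limit $c$ of a subsequence of $c_k|_{[0,\tau_0]}$ satisfies $\alpha(c(t))=\alpha(w)-t$. Thus $c$ is a unit speed geodesic, and Lemma~\ref{lem:semi}(iii) gives $c(t)=-tP$ for small $t$, with $P\in\partial^+\alpha(w)$. Because $\xi\in\D_w$, we have $P\cdot\xi=A$ for every such limit. Lemma~\ref{lem:var}(ii) now yields
\[
\limsup_{k\to\infty}|\partial_\xi\phi_k(w_k)-A|\le C\tau
\]
for all small $\tau$, as required.

\emph{Case 3: $\vartheta_0=\sigma_0=0$.} Here $d_{a_k}(w)$ and $d_{b_k}(w)$ both equal $L_k/2+o(1)$. By admissibility neither tends to $0$, so $\alpha,\beta\ne\beta_w$. Since $\eta_k\ge0$ and $\eta_k(w)\to0$, the function $\alpha+\beta$ is minimal at $w$. Hence any supergradients of $\alpha$ and $\beta$ at $w$ add up to $0$. So $\partial^+\alpha(w)=\{P\}$ and $\partial^+\beta(w)=\{-P\}$ for some $P$. By Lemma~\ref{lem:semi}(ii), $|P|=1$ and $\nabla\sigma_k\to P$ along every test sequence. It follows that
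\begin{equation}\label{eq:sig}
\sigma_k(q_k)-\sigma_k(q_k')=P\cdot(q_k-q_k')+o(|q_k-q_k'|)\qquad\text{whenever }q_k,q_k'\to w.
\end{equation}

Put $A=P\cdot\xi$ and let $(w_k)$ be a test sequence. By the choice of $N$, we have $s_k:=\sigma_k(w_k)\ne0$ for large $k$. By symmetry it suffices to treat a subsequence with $s_k>0$. Note that $s_k\to0$. By \eqref{eq:sig}, the coordinate segment from $w_k$ in direction $-P$ meets $S_k$ within length $(1+o(1))s_k$. So $\phi_k(w_k)\le(1+o(1))s_k$. Thus $\ell_k\to0$, then $\lambda_k\to1$ uniformly on $c_k$, and therefore $\ell_k\le(1+o(1))s_k$.

Let $m_k=c_k(\ell_k)\in S_k$. By \eqref{eq:sig},
\[
P\cdot(w_k-m_k)=s_k+o(\ell_k)\ge(1-o(1))\ell_k,\qquad\text{while}\qquad|w_k-m_k|\le(1+o(1))\ell_k .
\]
Hence $(w_k-m_k)/\ell_k\to P$. Lemma~\ref{lem:var}(ii) with $\tau=\ell_k$ gives $\partial_\xi\phi_k(w_k)\to A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
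Choose a dense sequence $(a_i,b_i)$ in the set of admissible pairs. Put $u_i=u_{a_ib_i}-u_{a_ib_i}(o)$ and $\iota_0=(u_i)_{i\in\mathbb N}$. This is a $1$-Lipschitz map into $\ell^\infty$. Given $a\ne q$, there is an admissible pair $(a,b)$ such that $q$ lies on a minimizing geodesic from $a$ to $b$. Indeed, take $b=q$ or prolong the geodesic to length $\varrho(a)$. Along a sequence of pairs $(a_i,b_i)$ tending to $(a,b)$,
\[
u_i(q)-u_i(a)\ge u_i(b)-u_i(a)-d(q,b)\to d(a,q).
\]
So $\iota_0$ is isometric.

Say that an isometric embedding $\iota$ is \emph{differentiable along} $\xi\in T_wM$ if $t\mapsto\iota(\exp_wt\xi)$ is differentiable at $0$. By Lemmas~\ref{lem:convex} and~\ref{lem:semi}(i), this forces $\xi\in\D_w$. Conversely, let $\xi\in\D_w$. For $|h\xi|<\delta$, the quotient $(u_i(h\xi)-u_i(0))/h$ lies between the essential infimum and supremum of $\partial_\xi u_i$ on $B(w,\delta)$. By Lemma~\ref{lem:key}, the difference quotients of $\iota_0$ are Cauchy in $\ell^\infty$ as $h\to0$. So $\iota_0$ is differentiable along $\xi$.

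Finally, if a curve $\gamma$ in $M$ is differentiable at $t$, then $\iota\circ\gamma$ is differentiable at $t$ if and only if $\iota$ is differentiable along $\gamma'(t)$. Both assertions now follow from Lemma~\ref{lem:boch}.
\end{proof}

\subsection{The extreme cases}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Separable duals have the Radon--Nikod\'ym property, and in spaces with this property absolutely continuous curves are differentiable a.e. With Lemma~\ref{lem:boch} this gives (c)$\Rightarrow$(b)$\Rightarrow$(a).

(a)$\Rightarrow$(d). Apply Theorem~\ref{thm:opt} to the maps $x\mapsto\gamma(x_1)$, where $\gamma$ is an affinely parametrized compact coordinate segment in a chart. We find $\gamma'\in\D$ a.e. The set of vectors along which $\iota_0$ is differentiable is Borel and equals $\D$. So Fubini's theorem gives $\D_w=T_wM$ for a.e.\ $w$.

Fix such $w$. By Lemma~\ref{lem:semi}(i),(iii), each $z\ne w$ is joined to $w$ by only one minimizing geodesic. Thus $\exp_w$ is a proper continuous bijection, hence a homeomorphism, from the closed set $\{\xi:d(w,\exp_w\xi)=|\xi|\}$ onto $M$. By invariance of domain this set is open, so it is all of $T_wM$. Hence all geodesics from $w$ minimize. By continuity the same holds for every $w$.

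(d)$\Rightarrow$(c). Let $\beta_{z_k}\to\beta\ne\beta_w$. Prolong the geodesic from $z_k$ to $w$ by length $1$ to a point $q_k$, and assume $q_k\to q$. Then $\beta\ge\beta(w)+1-d_q$ with equality at $w$, and $d_q$ is smooth near $w$. Being semiconcave, $\beta$ is therefore differentiable at $w$. So $\D=TM$. By Lemma~\ref{lem:key}, the functions $u_i$ are $C^1$ and their differentials are equicontinuous on compact sets.

Let $B_k$ be the closed ball of radius $k$ about $o$. Choose smooth $1$-Lipschitz functions $\Phi_k\colon\R\to[-k-1,k+1]$ equal to the identity on $[-k,k]$. Choose also $\zeta_k\in C_0^\infty(M;[0,1])$ with $\zeta_k=1$ on $B_k$ and $|\mathrm d\zeta_k|\le k^{-2}$. The countable family
\[
\mathcal A=\Bigl\{\tfrac k{k+2}\,\zeta_k\,\Phi_k(u_i):\ i,k\in\mathbb N\Bigr\}
\]
consists of compactly supported $1$-Lipschitz functions vanishing at $o$. It satisfies $d(w,w')=\sup_{u\in\mathcal A}|u(w)-u(w')|$. For each $m$, the set $\{\mathrm du|_{B_m}:u\in\mathcal A\}$ is relatively compact in the space of continuous $1$-forms on $B_m$.

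By \cite{DFJP74}, a relatively weakly compact subset of a Banach space lies in the unit ball of a continuously embedded reflexive space. Let $H_m$ be such a space for the set above. Passing to a closed span, we may take $H_m$ separable. Let $Y$ be the completion of the span of $\mathcal A$ in the norm
\[
\|u\|=\max\Bigl\{\sup_M|\mathrm du|,\ \sup_m2^{-m}\bigl\|\mathrm du|_{B_m}\bigr\|_{H_m}\Bigr\}.
\]
Then $\mathcal A$ lies in the unit ball of $Y$, so point evaluation embeds $M$ isometrically into $Y^*$.

The restrictions $\mathrm du|_{B_1}$ and $\mathrm du|_{B_m\setminus B_{m-1}}$, $m\ge2$, with the supremum norm, together with the elements $2^{-m}\mathrm du|_{B_m}\in H_m$, embed $Y$ isometrically into a $c_0$-sum. By the Hahn--Banach theorem, every element of $Y^*$ is a norm convergent sum of functionals that each factor through some $H_m$. As each $H_m^*$ is separable, so is $Y^*$.
\end{proof}

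\begin{proof}[Proof of Theorem~\ref{thm:triv}]
In the Riemannian cases let $\xi\in T_wX$ be a unit vector, and let $z$ be the cut point in direction $\xi$. There is a second minimizing geodesic from $w$ to $z$, with unit initial velocity $\xi'\ne\xi$. This is clear on the sphere, and in the other case it holds because $z$ is not conjugate to $w$. By Lemma~\ref{lem:semi}(iii), both $-\xi$ and $-\xi'$ lie in $\partial^+\beta_z(w)$. Since $\xi'\cdot\xi<\xi\cdot\xi$, we get $\xi\notin\D_w$. So $\D$ is the zero section, and Theorem~\ref{thm:opt} applies.

Now let $X=\mathbb C^m\times\R$ be a Heisenberg group and $\gamma$ an absolutely continuous curve in $X$. Suppose that $\iota\circ\gamma$ is differentiable at a Lebesgue point $t$ of the horizontal velocity of $\gamma$, and let $\xi$ be this velocity. After a left translation, $\gamma(t)=0$. Horizontality gives $\gamma(t+h)=(h\xi+o(h),o(h^2))$, and so
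\[
d\bigl(\gamma(t+h),(h\xi,0)\bigr)=o(h).
\]
The same estimate holds for any smooth horizontal curve through $0$ with velocity $\xi$.

The point $z=(0,1)$ is joined to $0$ by a smooth minimizing geodesic. The group $U(m)$ acts by isometries fixing $0$ and $z$, so every horizontal unit vector is the initial velocity of such a geodesic. Therefore
\[
d_z(\gamma(t\pm h))\le d_z(0)-h|\xi|+o(h)\qquad\text{as }h\downarrow0.
\]
Lemma~\ref{lem:convex} forces $\xi=0$, and hence $(\iota\circ\gamma)'(t)=0$. By Lemma~\ref{lem:boch}, every map in $W^{1,p}_\iota(\Omega;X)$ has vanishing weak derivatives. It is a.e.\ constant because $\Omega$ is connected.
\end{proof}

\end{document}
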